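# Qubit Mapping on a Line, Optimal to Leading Order, with Half-Qubit Synthesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a qubit mapping algorithm for a line of $n$ qubits whose CNOT count is provably optimal to leading order. Each qubit is first split into two Majorana halves. The halves are then routed separately, at one CNOT per exchange, and a cheap diagonal circuit finally repairs the signs. For every layer of two-qubit gates and every qubit permutation, the algorithm runs in expected polynomial time and comes within $o(n^2)$ CNOTs of the best ancilla-free circuit with arbitrary one-qubit gates. The worst layer costs $(1/3+o(1))n^2$ CNOTs. On such a layer, optimal SWAP insertion costs about $3n^2/4$. Parity tracking costs about $n^2/2$, and even perfect synthesis of three-qubit blocks cannot do better than that. The worst permutation costs $(2/3+o(1))n^2$, down from $n^2+O(n)$. We also reduce the number of two-qubit rotations for free-fermion evolution from $n(n-1)$ to at most $(2n^2+n)/3$, with a matching leading-order lower bound.

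## I. Introduction

On a sparsely connected processor, moving qubits often takes more gates than the computation itself. Heuristic mappers such as SABRE [2] and exact mappers such as OLSQ [3] move qubits with SWAP gates, at three CNOTs each.

Liu et al. [1] showed that an optimal SWAP count does not imply an optimal circuit. Their permutation-aware mapping (PAM) resynthesizes small blocks and lets each block choose its output order. In their experiments it beats OLSQ on average. PAM has no guarantee on solution quality, however, and numerical synthesis confines it to very small blocks.

In this paper we solve PAM's routing step on a line, to leading order, for a block that is an entire layer of gates. As in PAM, the input layout is given and the output layout is free. We call the method half-qubit mapping (HQM).

Our contributions are the following:

- We identify a combinatorial distance that determines the CNOT cost of every qubit permutation up to $6n^{3/2}$. The lower bound holds against all circuits in our model.
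- We give a polynomial-time mapper that is within $o(n^2)$ CNOTs of optimal on every layer and every permutation.
- We determine the worst-case constants, $1/3$ and $2/3$, with explicit circuits, and prove a separation from three-qubit block resynthesis.
- We shorten the transverse-field Ising (TFIM) and XY (TFXY) circuits used as benchmarks in [1], for hardware with arbitrary-angle entangling gates.

All results are proved, and we report no experiments. The gate counts quoted for our method come from closed formulas.

## II. Background and Motivation

### A. Qubit mapping and routing

The sites are $1,\dots,n$, and *bond* $j$ joins sites $j$ and $j+1$. A circuit consists of arbitrary one-qubit gates and CNOTs on bonds, with no ancillas or measurements. Let $c(U)$ be the least number of CNOTs that implement $U$ up to a global phase. The unitary $P_\pi$ moves the qubit on site $k$ to site $\pi(k)$, and $\operatorname{inv}(\pi)$ counts the inversions of $\pi$.

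A *layer* $L$ is a product of two-qubit gates on disjoint pairs of sites, at any distance. Its permutation-aware cost is

$$\mathrm{OPT}(L)=\min_\sigma c(P_\sigma L).$$

A gate that equals the identity or SWAP up to one-qubit gates can be absorbed into $\sigma$. We therefore assume that for each gate $g$ of $L$, both $g$ and $\mathrm{SWAP}\cdot g$ have operator Schmidt rank at least 2.

*1) SWAP insertion.* Gates on $\{a,b\}$ and $\{c,d\}$ are *nested* if $a<c<d<b$ and *crossing* if $a<c<b<d$. Define

$$s(L)=2\,\#\{\text{nested pairs}\}+\#\{\text{crossing pairs}\}+\#\{(\text{gate},\ \text{idle qubit between its ends})\}.$$

This is the optimal SWAP count, a case solved by Ito et al. [4]. It is necessary because every qubit between $a$ and $b$ must be swapped with $a$ or $b$, and only in a crossing pair can one SWAP serve two gates. It is attained by the *greedy layout*: repeatedly place the leftmost remaining qubit, followed by its partner if it has one.

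For even $n$, the *nested layer* on the pairs $\{k,n+1-k\}$ has $s=n(n-2)/4$.

*2) Resynthesis and parity tracking.* PAM and later routers [5] absorb SWAPs into nearby blocks. Parity tracking [6]–[8] changes the encoding instead. If site $j$ stores $p_j=x_1\oplus\dots\oplus x_j$, then swapping $x_j$ and $x_{j+1}$ is the two-CNOT update $p_j\leftarrow p_{j-1}\oplus p_j\oplus p_{j+1}$, where $p_0=0$. Including encoding and decoding,

$$c(P_\pi)\le 2\operatorname{inv}(\pi)+2(n-1).\tag{1}$$

The best earlier worst-case counts we know are those given by (1): $n^2/2+O(n)$ for a layer and $n^2+O(n)$ for a permutation. For the reversal of the line, Kutin et al. [9] use $n^2-1$ CNOTs.

### B. Majorana synthesis for mapping

Let $\gamma_{2j-1}=Z_1\cdots Z_{j-1}X_j$ and $\gamma_{2j}=Z_1\cdots Z_{j-1}Y_j$. We view these as the two halves of qubit $j$. The gate $\exp(\theta\gamma_k\gamma_{k+1}/2)$ rotates $\gamma_k$ into $\gamma_{k+1}$. It is a $Z$ rotation for odd $k$ and an $XX$ rotation on a bond for even $k$. At $\theta=\pi/2$ it exchanges the two operators up to sign, and for even $k$ it is then a CNOT up to one-qubit gates. **Insight 1: One CNOT carries half a qubit in each direction.**

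Label both halves of qubit $k$ by $k$. Three fermionic swaps [11] reverse three qubits with six exchanges. Five exchanges are enough:

$$11|22|33\to12|12|33\to12|23|13\to23|12|13\to23|23|11\to33|22|11 .$$

We will see that this saving scales. Three groups of $k$ qubits can be reversed with $5k^2$ exchanges instead of $6k^2$. **Insight 2: Letting the halves of a qubit travel separately lowers the leading constant.**

The closest earlier work is by Casas, García-Martín and Zhang [10]. They study this exchange count for Clifford matchgates, within the matchgate gate set. They give a factor-2 approximation and leave efficient computation of the optimum open. We approximate it to within $o(n^2)$, find its worst case, and show that it governs ordinary qubit routing as well.

Our lower bound uses the minimal-cut view of entanglement growth [13]. Converting between fermionic and qubit permutations with CZ corrections is a known technique [12]. The word in Section VI-A was guided by pseudoline arrangements with many triangles [14]. Related geometry appears in discrete fillings of the circle [15], [16].

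## III. HQM Overview

HQM first chooses a sequence of bonds and an output layout. It then runs a sorting pass on the halves along those bonds. Finally it repairs the signs and applies the gates, whose qubits are now adjacent.

**Theorem 1.** There are a sequence $\eta_n\to0$ and an algorithm running in expected polynomial time with the following guarantees.

- For every layer $L$, it returns $\sigma$ and an exact circuit for $P_\sigma L$ with at most $\mathrm{OPT}(L)+\eta_nn^2$ CNOTs.
- For every permutation $\pi$, it returns an exact circuit for $P_\pi$ with at most $c(P_\pi)+\eta_nn^2$ CNOTs.

**Theorem 2.** For every layer $L$ and every permutation $\pi$,

$$\tfrac43 s(L)\le \mathrm{OPT}(L)\le\min\Big\{2s(L)+4n,\ \tfrac13n^2+6n^{3/2}+2n\Big\},$$

$$\tfrac43\operatorname{inv}(\pi)\le c(P_\pi)\le\min\Big\{2\operatorname{inv}(\pi)+2n,\ \tfrac13(2n^2+n)+6n^{3/2}\Big\}.$$

Hence the worst layer costs $(1/3+o(1))n^2$ and the worst permutation costs $(2/3+o(1))n^2$.

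A *matchgate unitary* is a product of $Z$ rotations and nearest-neighbor $XX$ rotations. This group contains all TFIM and TFXY evolutions on an open chain.

**Theorem 3.** Every matchgate unitary is a product of one-qubit gates and at most $(2n^2+n)/3$ nearest-neighbor $XX$ rotations. Almost every matchgate unitary needs at least $2n(n-1)/3$ nearest-neighbor gates of operator Schmidt rank 2, even with free one-qubit gates and free input and output permutations.

## IV. Half-Qubit Synthesis

### A. Profiles and schedules

A *configuration* $C$ puts two labels on each site and uses each of $1,\dots,n$ twice. The identity configuration has $\{j,j\}$ on site $j$. The configuration $C_\pi$ has $\{k,k\}$ on site $\pi(k)$.

An *exchange* trades one label between the two sites of a bond. Let $\lambda(C)$ be the least number of exchanges that produce $C$ from the identity.

The *profile* of $C$ is defined for $0\le i,j\le n$ by

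$$H_C(i,j)=i+j-\#\{\text{labels}\le i\text{ on sites }1,\dots,j\}.$$

It changes by at most 1 when either argument changes by 1. It satisfies

$$|i-j|\le H_C(i,j)\le H^{\max}(i,j):=\min(i+j,\,2n-i-j).$$

Only the identity has profile $|i-j|$. The reversal has profile $H^{\max}$.

We use two comparators on bond $j$. *Raising* exchanges the smaller label on site $j$ with the larger label on site $j+1$, provided the first is less than the second. *Lowering* exchanges the larger label on site $j$ with the smaller label on site $j+1$, provided the first is greater than the second. Only column $j$ of the profile changes:

$$\text{raising:}\quad H(i,j)\leftarrow\min\{H(i,j-1),H(i,j),H(i,j+1)\}+1,\tag{2}$$

$$\text{lowering:}\quad H(i,j)\leftarrow\max\{H(i,j-1),H(i,j),H(i,j+1)\}-1.\tag{3}$$

To check (2), note that raising increases $H(i,j)$ by one exactly when site $j$ has a label $\le i$ and site $j+1$ has a label $>i$. These conditions say that $H(i,j)\le H(i,j-1)$ and $H(i,j)\le H(i,j+1)$. The check of (3) is symmetric.

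A *schedule* $w$ is a sequence of bonds. Let $E_w$ be the profile obtained from the identity by raising along $w$.

### B. Lower bounds for all circuits

For a unitary $U$, cut its Choi state so that the first $i$ inputs and the first $j$ outputs lie on one side. Let $H_U(i,j)$ be $\log_2$ of the Schmidt rank across this cut. Counting Bell pairs gives $H_{P_\pi}=H_{C_\pi}$.

**Lemma 1.** Let $w$ be a schedule.

(a) If $U$ has a circuit whose two-qubit gates lie on the bonds of $w$, in order, and have operator Schmidt rank at most 2, then $H_U\le E_w$.

(b) If exchanges on the bonds of $w$ produce $C$ from the identity, then $H_C\le E_w$.

(c) If $H_C\le E_w$, then lowering along $w$ in reverse takes $C$ to the identity. In particular, $\lambda(C)\le|w|$.

*Proof.* (a) The empty circuit has $H_U(i,j)=|i-j|$, and one-qubit gates change no rank. A gate on bond $j$ changes only column $j$, and it increases each entry by at most 1. Moving one qubit across a cut changes the rank by at most a factor of 2. So the new $H_U(i,j)$ is also at most $H_U(i,j\pm1)+1$. It is therefore bounded by the right side of (2). That rule is monotone, and induction finishes the proof.

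(b) An exchange changes only column $j$, by at most 1, so the same induction applies.

(c) Let $w$ be $w'$ followed by bond $j$. By (2), $H_C(i,j)\le E_{w'}(i,j)+1$. Also

$$H_C(i,j\pm1)\le E_{w'}(i,j\pm1)\le E_{w'}(i,j)+1.$$

By (3), lowering $C$ at bond $j$ gives a profile at most $E_{w'}$. Continuing in this way, we reach a profile at most $|i-j|$. ∎

Parts (a) and (c) give the main tool:

$$H_C\le H_U\quad\Longrightarrow\quad\lambda(C)\le c(U).\tag{4}$$

Let $\operatorname{inv}(C)$ count the pairs of label occurrences that lie on different sites with the strictly larger label on the left. Thus $\operatorname{inv}(C_\pi)=4\operatorname{inv}(\pi)$.

**Lemma 2.** $\lambda(C)\ge\operatorname{inv}(C)/3$.

*Proof.* An exchange can affect the count only through the four pairs that straddle its bond. The pair formed by the two labels that stay in place is unaffected. ∎

Given a layer $L$ and any layout $\sigma$, define a configuration $C(L,\sigma)$ as follows. For a gate on $\{a,b\}$, put $\{a,b\}$ on both $\sigma(a)$ and $\sigma(b)$. For an idle qubit $k$, put $\{k,k\}$ on $\sigma(k)$.

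**Lemma 3.** $H_{C(L,\sigma)}\le H_{P_\sigma L}$ and $\operatorname{inv}(C(L,\sigma))\ge4s(L)$.

*Proof.* Both profiles are sums over gates and idle qubits, and they agree on idle qubits. Suppose a gate $g$ has $\nu$ inputs among the first $i$ and $\kappa$ outputs among the first $j$. It contributes $\nu+\kappa-\nu\kappa$ to the left side.

Unless $\nu=\kappa=1$, this equals its contribution to the right side, because the inputs of a Choi state are maximally mixed, and so are the outputs. If $\nu=\kappa=1$, the Schmidt rank is the operator Schmidt rank of $g$ or of $\mathrm{SWAP}\cdot g$, which is at least 2.

For the second claim, take two sites that hold different gates. In either order they contribute 2 inversions if the gates are nested, and at least 1 if the gates cross. Two gates give four such pairs of sites. An idle qubit between the ends of a gate contributes 2 with each of the gate's two sites. ∎

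### C. From exchanges to circuits

Let $D_\pi$ be the product of $\mathrm{CZ}_{ij}$ over the inversions $(i,j)$ of $\pi$, and let $F_\pi=P_\pi D_\pi$. This is the fermionic permutation, a product of $\operatorname{inv}(\pi)$ gates $\mathrm{SWAP}\cdot\mathrm{CZ}$ [11]. It maps $(\gamma_{2k-1},\gamma_{2k})$ to $(\gamma_{2\pi(k)-1},\gamma_{2\pi(k)})$.

**Lemma 4.** Let $A$ and $B$ be sets of sites within an interval of length $k$. The diagonal gate with phase $(-1)^{\sum_{i\in A,\,j\in B,\,i<j}x_ix_j}$ costs at most $4(k-1)$ CNOTs.

*Proof.* Sweep to the right from the first site of $A$. On reaching site $j$, we hold $y=\bigoplus_{i\in A,\,i<j}x_i$ on site $j-1$. If $j\in A$, one CNOT puts $y\oplus x_j$ on site $j$. Otherwise, a CNOT from $j$ to $j-1$ followed by one from $j-1$ to $j$ puts $y$ on site $j$.

In both cases $y$, $x_j$ and $y\oplus x_j$ each appear on a wire. If $j\in B$, apply $S$, $S$ and $S^\dagger$ to them, which gives the phase $(-1)^{yx_j}$. At the end, undo the CNOTs. ∎

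**Lemma 5.** From $T$ exchanges that produce $C_\pi$, one can construct a circuit for $F_\pi$ with $T$ CNOTs and a circuit for $P_\pi$ with at most $T+6n^{3/2}$ CNOTs.

*Proof.* For each exchange, use $Z$ rotations to bring the two chosen halves next to the bond. Then swap them with one CNOT. At the end, use $Z$ rotations to order the two halves on each site. The resulting circuit acts on each $\gamma_k$ as $F_\pi$ does, up to sign. The $\gamma_k$ generate the Pauli operators, so the remaining difference is a Pauli string, which is free.

Since $P_\pi=F_\pi D_\pi$, it remains to implement $D_\pi$. Divide the output sites into consecutive windows of length $m=\lceil\sqrt{2n}\rceil$, of which the last may be shorter.

*Inversions whose outputs lie in different windows.* Handle these before $F_\pi$. For each window except the first, apply Lemma 4 with $A$ the inputs sent into that window and $B$ the inputs sent into earlier windows. The total is less than $4n^2/m$.

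*Inversions whose outputs share a window.* Handle these after $F_\pi$, on the output sites. This is allowed because $F_\pi$ permutes basis states up to sign. Apply Lemma 4 once for each site $p$, with $A=\{p\}$ and $B$ the later sites of its window that are inverted with it. The total is at most $2n(m-1)$.

Together these cost at most $4\sqrt2\,n^{3/2}<6n^{3/2}$. ∎

With (4), this gives, for every permutation,

$$\lambda(C_\pi)\le c(P_\pi)\le\lambda(C_\pi)+6n^{3/2}.$$

**Insight 3: Up to lower-order terms, no circuit permutes qubits more cheaply than sorting their halves.**

## V. Half-Qubit Mapping

### A. Candidate schedules

We obtain near-optimal schedules by solving small instances exactly and enlarging the solutions. Two operations are needed.

*Double sweep.* This is the schedule $1,\dots,n-1,n-1,\dots,1$.

**Lemma 6.** Raising along a double sweep turns a profile $H$ into one that is at least $\min(H+1,H^{\max})$.

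*Proof.* Fix $i$. Call a label low if it is at most $i$, and high otherwise. If $H(i,j)<H^{\max}(i,j)$, there is a low label to the left of bond $j$ and a high label to its right.

In the rightward sweep, low labels are passed along through all-high sites. So site $j$ has a low label when bond $j$ is reached. If site $j+1$ has a high label at that moment, $H(i,j)$ increases.

Otherwise site $j$ keeps a low label until the leftward sweep returns to bond $j$. By the mirror argument, site $j+1$ then has a high label, and $H(i,j)$ increases. Raising never decreases an entry. ∎

In particular, $n$ double sweeps reach $H^{\max}$, so $\lambda(C)\le2n^2$.

*Enlargement.* Let $B$ be a configuration on $K\le n$ sites, and let $k=\lfloor n/K\rfloor$. Divide the first $kK$ sites of the line into $K$ groups of $k$. If site $j$ of $B$ holds $\{a,b\}$, let site $t$ of group $j$ hold $\{(a-1)k+t,\ (b-1)k+t\}$. The remaining sites keep their own labels. Call the result $B'$. Then

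$$H_{B'}(ki,kj)=kH_B(i,j).$$

One exchange in $B$ is simulated by $k^2$ exchanges in $B'$. On each of the $2k$ sites involved, one label stays in place. The other labels form two runs of length $k$, which trade places by $k^2$ adjacent transpositions.

Now define a list $\mathcal W_n$ of schedules. For every configuration $B$ on at most $\sqrt{\log_2n}$ sites, enlarge one shortest exchange sequence for $B$. Then append $t$ double sweeps, for each $t=0,\dots,n$.

**Lemma 7.** There is a sequence $\delta_n\to0$ such that, for every configuration $C$ on $n\ge2$ sites, some $w\in\mathcal W_n$ has $E_w\ge H_C$ and $|w|\le\lambda(C)+\delta_nn^2$.

*Proof.* Let $\hat H_C$ be the function on $[0,1]^2$ that equals $H_C(i,j)/n$ at $(i/n,j/n)$ and is bilinear in between. These functions are uniformly bounded and 1-Lipschitz in each variable. By the Arzelà–Ascoli theorem, the pairs $(\hat H_C,\lambda(C)/n^2)$, over all configurations of all sizes, form a totally bounded set.

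Fix $0<\varepsilon\le1/6$. There is therefore a finite set $\mathcal B$ of configurations, each with at least $1/\varepsilon$ sites, with the following property. For every $C$ on $n\ge1/\varepsilon$ sites, some $B\in\mathcal B$, on $K$ sites say, satisfies

$$\|\hat H_C-\hat H_B\|_\infty\le\varepsilon,\qquad \lambda(B)/K^2\le\lambda(C)/n^2+\varepsilon .$$

Take $n$ so large that every member of $\mathcal B$ is used in $\mathcal W_n$ and has $K/n\le\varepsilon$. At the points $(i/K,j/K)$, the functions $\hat H_{B'}$ and $\hat H_B$ differ by at most $3K/n$. Everywhere, they differ by at most $3K/n+2/K\le5\varepsilon$. Hence $H_C\le H_{B'}+6\varepsilon n$.

Let $w$ be the enlarged sequence for $B$ followed by $t=\lceil6\varepsilon n\rceil$ double sweeps. Lemmas 1(b) and 6 give $E_w\ge H_C$. Moreover,

$$|w|\le k^2\lambda(B)+2nt\le\lambda(C)+13\varepsilon n^2+2n .$$

The threshold on $n$ depends only on $\varepsilon$, which proves the lemma. For small $n$, the choice $t=n$ always gives $E_w\ge H_C$. ∎

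### B. Layout and routing

*Proof of Theorem 1.* For a permutation, choose the shortest $w\in\mathcal W_n$ with $E_w\ge H_{C_\pi}$, and apply Lemmas 1(c) and 5. By Lemma 7 and (4), the cost is at most $c(P_\pi)+\delta_nn^2+6n^{3/2}$.

For a layer we must also choose the layout. Call each gate and each idle qubit an *item* $g$. Let $\nu_g(i)$ be the number of its qubits among $1,\dots,i$. A *fractional layout* $p$ gives each item a probability distribution $p_g$ on the sites, such that $\sum_g\nu_g(n)p_g(j)=1$ for every site $j$. Its profile is

$$H_p(i,j)=i+j-2\sum_g\nu_g(i)\sum_{l\le j}p_g(l).$$

The algorithm has four steps.

1. Find the shortest $w\in\mathcal W_n$ for which some fractional layout has $H_p\le E_w$. For each $w$ this is a linear program.
2. Draw sites $Y_g\sim p_g$ independently. List the items in order of $Y_g$, keeping the two qubits of each gate adjacent, and call this layout $\sigma$. Repeat until $H_{C_\sigma}\le H_p+4\Delta$, where $\Delta=\lceil\sqrt{2n\ln(4n^2)}\rceil$.
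3. Append $4\Delta$ double sweeps to $w$. The new schedule satisfies $E_w\ge H_{C_\sigma}$, so Lemmas 1(c) and 5 give a circuit for $P_\sigma$.
4. Apply the gates on their adjacent sites, with at most three CNOTs each [18].

We first bound the length found in step 1. Let $\sigma^*$ attain $\mathrm{OPT}(L)$, and put $C^*=C(L,\sigma^*)$. Lemma 3 and (4) give $\lambda(C^*)\le\mathrm{OPT}(L)$. If each $p_g$ is uniform on the output sites of $g$ under $\sigma^*$, then $p$ is a fractional layout with $H_p=H_{C^*}$. By Lemma 7, step 1 finds $|w|\le\mathrm{OPT}(L)+\delta_nn^2$.

Next we show that each trial of step 2 succeeds with probability at least $1/2$. Let $S_j$ be the set of qubits whose item has $Y_g\le j$. The number $|S_j\cap\{1,\dots,i\}|$ is a sum of at most $n$ independent terms in $[0,2]$, with mean $(i+j-H_p(i,j))/2$. By Hoeffding's inequality, it deviates from its mean by more than $\Delta$ with probability at most $1/(2n^2)$.

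So with probability at least $1/2$, all $n^2$ deviations are at most $\Delta$. The case $i=n$ then gives $\big||S_j|-j\big|\le\Delta$. The set $S_j$ is an initial segment of the new layout, so it differs from the first $j$ qubits of that layout in at most $\Delta$ elements. Thus $H_{C_\sigma}\le H_p+4\Delta$.

The total cost is at most $\mathrm{OPT}(L)+\delta_nn^2+8n\Delta+6n^{3/2}+3n/2$, which is $\mathrm{OPT}(L)+o(n^2)$ uniformly in $L$.

### C. Complexity analysis

There are at most $(2K)!$ configurations on $K$ sites, which is polynomial in $n$ for $K\le\sqrt{\log_2n}$. Breadth-first search therefore builds $\mathcal W_n$ in polynomial time. Each schedule has length $O(n^2)$, each linear program has size polynomial in $n$, and step 2 takes at most two trials on average. This completes the proof of Theorem 1. ∎

## VI. Evaluation

### A. A folding word

The worst-case bounds come from one explicit construction. Place strands $1,\dots,N$ in a row, and let the letter $t_k$ transpose positions $k$ and $k+1$.

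When $N=2n$, site $j$ consists of positions $2j-1$ and $2j$, and strands $2k-1$ and $2k$ carry label $k$. Odd letters then leave the configuration unchanged, while $t_{2j}$ is an exchange on bond $j$.

**Lemma 8.** There is a word $V_N$ that takes $(1,2,\dots,N)$ to $(1,N,2,N-1,\dots)$ and has $h(N)$ even letters, where

$$h(1)=0,\qquad h(N)=h(\lfloor N/2\rfloor)+\big\lfloor\lceil N/2\rceil^2/4\big\rfloor .$$

In particular, $h(2n)\le n^2/3+n/6$.

*Proof.* Let $N=2b$. First apply $V_b$ with each $t_k$ replaced by $t_{2b-k}$. This preserves the parity of every letter and performs a mirrored fold on the right half.

The following invariant now holds for $r=b$. Positions beyond $2r$ are final, and the first $2r$ positions read

$$(1,\dots,r,\ \ \dots,z_2,z_{r-1},z_1,z_r),$$

where $z_1<\dots<z_r$ are the $r$ largest strands.

For $r=b,b-1,\dots,2$, do two things.

- Apply the odd letters $t_{2r-1},t_{2r-3},\dots$ of index greater than $r$. The $z$ part becomes $(\dots,z_3,z_{r-1},z_2,z_r,z_1)$. So $z_1=N+1-r$ is in its final position, preceded by the same pattern on $z_2,\dots,z_r$.
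- Apply $t_r,\dots,t_{2r-2}$. This moves strand $r$ to its final position $2r-1$ and uses $\lfloor r/2\rfloor$ even letters.

The invariant then holds for $r-1$. These steps use $\sum_{r=2}^b\lfloor r/2\rfloor=\lfloor b^2/4\rfloor$ even letters in all.

For $N=2b+1$, move the middle strand to the end with $t_{b+1},\dots,t_{2b}$, and then apply $V_{2b}$. This adds $\lceil b/2\rceil$ even letters, and $\lfloor b^2/4\rfloor+\lceil b/2\rceil=\lfloor(b+1)^2/4\rfloor$.

Induction on the recurrence gives $h(N)\le N(N+2)/12$. Hence $h(2n)\le n(n+2)/12+n^2/4=n^2/3+n/6$. ∎

After $V_{2n}$, strands $k$ and $2n+1-k$ share a site. Let $W$ be $V_{2n}$, then each odd letter once, then $V_{2n}$ backwards. The word $W$ reverses all $2n$ strands and has $2h(2n)\le(2n^2+n)/3$ even letters.

### B. Worst-case cost

*Proof of Theorem 2.* The lower bounds follow from (4) and Lemmas 2 and 3. The first term of each minimum follows from (1), using the greedy layout in the case of a layer.

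The even letters of $W$ form a schedule $w$ with $E_w=H^{\max}$, by Lemma 1(b). Lemmas 1(c) and 5 then implement any $P_\pi$ with at most $2h(2n)+6n^{3/2}$ CNOTs.

For a layer, let $\sigma$ be the greedy layout. Its first $j$ sites contain qubits $1,\dots,\lceil j/2\rceil$, and hence strands $1,\dots,j$. Let $\Phi$ be the configuration produced by $V_{2n}$. Its first $j$ sites hold strands $1,\dots,j$ and the $j$ largest strands. Among all sets of $2j$ strands that contain $1,\dots,j$, this one has the fewest strands below every threshold. So $H_{C_\sigma}\le H_\Phi$.

By Lemmas 1 and 5, $P_\sigma$ costs at most $h(2n)+6n^{3/2}$. The gates add at most $3n/2$.

Finally, the nested layer needs at least $n(n-2)/3$ CNOTs for even $n$, and the same layer with an idle qubit added at one end handles odd $n$. The reversal needs at least $2n(n-1)/3$. ∎

In these two extreme cases, the sign repair is a single use of Lemma 4.

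- For the reversal, take $A=B=\{1,\dots,n\}$. This costs $2(n-1)$ CNOTs. The total $2h(2n)+2n-2$ is below $n^2-1$ for all $n\ge6$.
- For the nested layer, work on the output side, with $A$ the even sites and $B$ all sites. This costs $3(n-2)$ CNOTs.

### C. Comparison with block resynthesis

Consider a mapper whose output is a sequence of blocks on at most three consecutive sites. Each block is a qubit permutation, possibly combined with one gate of the layer, and is synthesized separately.

This idealizes PAM with three-qubit blocks, since we allow perfect routing and perfect block synthesis. It does not cover later passes that cut SWAPs or gates into pieces.

**Proposition 1.** Such a mapper uses at least $2s(L)-4n$ CNOTs on a layer $L$, and at least $2\operatorname{inv}(\pi)$ on a permutation $\pi$.

*Proof.* We first show that if a permutation moves the qubit on some site, at least three CNOTs touch that site. Suppose at most two do. Choose a nonzero traceless observable on the site that, when evolved up to the first of these CNOTs, commutes with it.

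The observable remains a traceless one-site operator until the second CNOT. That gate maps each of $X,Y,Z$ on the site to a Pauli string that is nontrivial on the site. So the final operator has zero partial trace over the site. But the permutation sends the observable to a different site, which gives a nonzero partial trace.

A block permutation with one inversion therefore costs at least 3 CNOTs. One with two or three inversions moves both end qubits of the block. No CNOT touches both ends, so it costs at least 6. Every pure permutation block thus costs at least twice its number of inversions. This proves the claim for $\pi$.

A block that contains a gate can be replaced by the gate and at most four SWAPs. There are at most $n/2$ such blocks, so the pure blocks have at least $s(L)-2n$ inversions in total. ∎

Table I evaluates the formulas at $n=64$, where $h(128)=1365$.

**Table I. CNOT counts on a line of 64 qubits.**

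| Method | Nested layer of 32 CZ gates | Reversal |
|---|---|---|
| Optimal SWAP insertion | 3008 | 6048 |
| Parity tracking (1), or [9] for the reversal | 2142 | 4095 |
| Any three-site block mapper | ≥ 1728 | ≥ 4032 |
| **This paper** | **1583** | **2856** |
| Any circuit | ≥ 1323 | ≥ 2688 |

### D. TFIM and TFXY circuits

*Proof of Theorem 3.* A matchgate unitary acts on the $\gamma_k$ by a matrix $R\in SO(2n)$, and $R$ determines it up to phase.

We use two standard facts. First, a word whose product is the reversal contains every permutation as the product of a subword [19, Cor. 1.4.8 and Thm. 2.2.2]. Second, the Bruhat decomposition says that every invertible matrix is a permutation matrix multiplied on both sides by members of the upper triangular group $\mathcal T$. See [21] for a related use in circuit synthesis.

Let $\mathcal Q_k$ be the group of invertible matrices that are upper triangular except possibly at entry $(k+1,k)$. It contains $\mathcal T$ and $t_k$. Writing $W=t_{k_1}\cdots t_{k_\ell}$, the two facts give

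$$R\in\mathcal Q_{k_1}\cdots\mathcal Q_{k_\ell}.$$

Each element of $\mathcal Q_k$ is a rotation in the plane $(k,k+1)$ times an element of $\mathcal T$. Also $\mathcal T\mathcal Q_k=\mathcal Q_k$. Pushing the triangular factors to the right gives $R=G_1\cdots G_\ell T$, where $G_r$ rotates the plane $(k_r,k_r+1)$.

The matrix $T$ is both triangular and orthogonal. It is therefore diagonal with entries $\pm1$, and a Pauli string implements it. Odd letters give $Z$ rotations, and the $2h(2n)$ even letters give $XX$ rotations.

For the lower bound, take any set $A$ of inputs and any set $B$ of outputs. By passing to complements, assume $|A|+|B|\le n$. Choose $\pi$ with $\pi(A)\cap B=\varnothing$.

The unitary $F_\pi$ is a matchgate unitary up to phase. Its Choi state is a signed uniform superposition of basis states, with each input bit copied to its output site. The bits in $A$ and $B$ are distinct, and each has a copy on the other side of the cut. So the reduced state is maximally mixed, and the Schmidt rank is maximal.

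Maximal rank means that some minor is nonzero. This minor is analytic on the connected matchgate group, so it is nonzero almost everywhere. There are finitely many pairs $(A,B)$. Hence almost every $U$ has $H_{P_\sigma UP_\tau}=H^{\max}$ for all $\sigma$ and $\tau$. Lemmas 1 and 2, applied to the reversal, give at least $\frac43\binom n2$ gates. ∎

Algebraic compression [17] uses $n(n-1)$ two-qubit Pauli rotations, or as many CNOTs. This is 4032 at $n=64$. On a line, Liu et al. report 2804 CNOTs for their TFIM instance and 3319 for their TFXY instance [1].

Theorem 3 gives **2730** $XX$ rotations. The circuit is exact and exists for all couplings and evolution times. Generic matchgate unitaries need at least 2688.

## VII. Discussion

### A. Relevance to trapped ions

Arbitrary-angle $XX$ rotations are native on trapped-ion devices. There, Theorem 3 lowers the entangling gate count of both benchmarks. On hardware that offers only CNOT, a general rotation costs two CNOTs, and we claim no gain for these circuits. Theorems 1 and 2 count ordinary CNOTs.

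### B. Building HQM into a workflow

Applying Theorem 2 layer by layer maps any circuit of two-qubit depth $d$ with at most $d\,(n^2/3+O(n^{3/2}))$ CNOTs. Alternatively, a compiler can keep the layouts chosen by another mapper and replace each transition between them using Theorem 1.

Numerical tolerance does not change the leading cost of a permutation. Suppose a circuit on schedule $w$ has a Choi state within trace distance $\varepsilon$ of that of $P_\pi$. Entropy is at most log rank, so the Fannes–Audenaert inequality [20] and Lemma 1(a) give $E_w\ge H_{C_\pi}-\varepsilon n-1$. By Lemmas 6 and 1(c),

$$|w|\ge\lambda(C_\pi)-2n(\varepsilon n+2).$$

### C. Limitations

Our optimality results concern a line and a single layer or permutation. They do not establish optimality for a whole deep circuit or for other coupling graphs. The additive guarantee of Theorem 1 is informative when the cost is of order $n^2$.

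The compactness argument gives no rate for $\eta_n$, so Theorem 1 is asymptotic rather than practical. The constructions of Theorem 2 are explicit, but the general sign repair pays off only for large $n$. Table I shows two cases in which the repair is linear.

## VIII. Conclusion

Permutation-aware synthesis showed that a mapper can beat optimal SWAP insertion. For a layer on a line, we have determined how far that improvement can go. Exchanging half-qubits attains the optimal leading cost on every instance, and in the worst case the price of a SWAP falls from three CNOTs to $4/3$. It remains open to find a rate for $\eta_n$, the constant for a random layer, and a matching theory for deep circuits.
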